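# Infinite coboundaries of interval maps: a dichotomy and the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a map $T$, write $Lw=w\circ T-w$. We ask when $L^kw=u$ can be solved for every $k$.

### Known results

Bamón, Kiwi, Rivera-Letelier and Urzúa [1] showed that this is impossible for nonconstant Lipschitz $u$ when $T(x)=\ell x \bmod 1$.

De Lima and Smania [2, Theorem 1] proved the same when $u$ and the solutions have bounded $p$-variation, under four hypotheses:

- (D1) $T$ is piecewise monotone and piecewise Lipschitz, with $\operatorname{ess\,inf}|T'|>0$.
- (D2) $T$ is onto and has a covering property. In particular, some iterate of each subinterval contains the interior of the whole interval.
- (D3) $T$ has a horseshoe.
- (D4) $T$ has an exact absolutely continuous invariant probability, with density bounded away from $0$ and $\infty$.

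Their paper includes two theorems of Avila. The first excludes $L^1$ solutions when the correlations of $u$ with bounded functions decay exponentially [2, Theorem 2], and so applies under a spectral gap [2, Theorem 3]. The second gives nonconstant *continuous* $u$ with solutions of every order, for expanding circle maps [2, Theorem 6]. Under Markov or spectral hypotheses, the Livšic regularity theorems of Gouëzel [3] and Morris [4] allow one to pass from measurable solutions to regular ones.

These are the strongest results I know. They leave open which maps have the finiteness property, and where between Hölder continuity and continuity it fails. We answer the first question for transitive piecewise continuous interval maps, and find the exact threshold in the second.

### Definitions

Let $I=[0,1]$. A map $T:I\to I$ is **piecewise continuous** if there are *cut points* $0=c_0<\dots<c_m=1$ such that each $T|_{(c_{i-1},c_i)}$ extends to a continuous map $T_i$ on $I_i=[c_{i-1},c_i]$. No monotonicity is assumed. We call $T$:

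- **transitive** if it has a dense forward orbit;
- **totally transitive** if every $T^r$, $r\ge1$, has a dense forward orbit;
- **invertible** if it is injective off the cut points.

A Borel function $u:I\to\mathbb R$ is an **infinite coboundary** if for every $k$ there are real Borel functions $u_0=u,u_1,\dots,u_k$ with $u_j=Lu_{j+1}$ off a countable set. These functions may depend on $k$, and need not be bounded or integrable. We call $u$ **trivial** if it vanishes off a countable set.

A real sequence $(a_n)_{n\ge0}$ is a **Carleman sequence** if all the numbers $M_k=\sup_{n\ge1}n^k|a_n|$ are finite and
$$\sum_{k\ge1}M_k^{-1/(2k)}=\infty\qquad(1/0=\infty).$$

We measure regularity by a normalized form of Chanturiya's modulus of variation [5]:
$$\varepsilon_n(u)=2^{-n}\sup\sum_i\operatorname{osc}_{K_i}u .$$
The supremum is over families of at most $2^n$ disjoint intervals $K_i\subset I$. Call $u$ **admissible** if $(\varepsilon_n(u))$ is a Carleman sequence. An admissible function is bounded and has one-sided limits, since otherwise $\varepsilon_n(u)\not\to0$. It therefore has at most countably many discontinuities.

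Let $v_p$ denote $p$-variation and $\omega_u$ the modulus of continuity. Hölder's inequality and the bound $\operatorname{osc}_Ku\le(1+2^n|K|)\omega_u(2^{-n})$ give
$$\varepsilon_n(u)\le2^{-n/p}v_p(u),\qquad \varepsilon_n(u)\le2\omega_u(2^{-n}).\tag{1}$$
In particular, all functions of bounded $p$-variation are admissible.

### New results

**Theorem A (dichotomy).** *Let $T$ be piecewise continuous and transitive.*

1. *Suppose $T$ is not invertible. Modulo trivial functions, the admissible infinite coboundaries span a finite-dimensional space, and each takes finitely many values. Every continuous one is zero. If $T$ is totally transitive, all of them are trivial.*
2. *Suppose $T$ is invertible. Modulo trivial functions, there is an infinite-dimensional space of infinite coboundaries $u$ for which $u$ and all the $u_j$ have bounded variation.*

Thus a totally transitive map has the finiteness property if and only if it is not invertible.

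Theorem A contains the finiteness assertion of [2, Theorem 1]. Indeed, let $T$ be piecewise monotone and satisfy (D2). For each nondegenerate interval $H$, the set $T^nH$ is cofinite for all large $n$. This rules out invertibility and, by Baire's theorem, gives total transitivity. So (D3), (D4), the metric conditions in (D1), and all regularity of the solutions beyond Borel measurability can be dropped. Theorem A also covers every continuous transitive interval map, including nowhere monotone ones.

A **weight** is a nondecreasing function $\psi:[1,\infty)\to[0,\infty)$ such that $\psi(e^t)$ is convex in $t$. Put
$$\mathcal I(\psi)=\int_1^\infty\psi(s)s^{-3/2}\,ds,$$
$$V_\psi=\{u:\varepsilon_n(u)=O(e^{-\psi(n)})\},\qquad C_\psi=\{u \text{ continuous}:\omega_u(2^{-n})=O(e^{-\psi(n)})\}.$$

**Theorem B (sharp threshold).** *Let $T$ be piecewise continuous, totally transitive and not invertible, and let $\psi$ be a weight.*

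1. *If $T$ is piecewise monotone, then $V_\psi$ contains a nontrivial infinite coboundary if and only if $\mathcal I(\psi)<\infty$.*
2. *If $T$ is Lipschitz on $I$, the same holds for $C_\psi$. It also holds for $C_\psi$ on the circle when $T$ is a $C^1$ expanding circle map.*

*When $\mathcal I(\psi)<\infty$, all the $u_j$ can be taken in the same class as $u$.*

For example, consider the modulus of continuity
$$\exp\left(-\frac{\sqrt{\log(1/t)}}{(\log\log(1/t))^{\beta}}\right).$$
It admits nonzero infinite coboundaries exactly when $\beta>1$.

**Theorem C (arbitrary systems).** *Let $T$ preserve a probability measure $\mu$, and let $u\in L^1(\mu)$. Suppose that $n\mapsto\int u\cdot v\circ T^n\,d\mu$ is a Carleman sequence for each $v\in L^\infty(\mu)$. If for every $k$ there is a real measurable $w_k$ with $L^kw_k=u$ a.e., then $u=0$ a.e.*

*In particular, correlations of order $O(e^{-\psi(n)})$ suffice when $\psi$ is a weight with $\mathcal I(\psi)=\infty$. Conversely, suppose $\mathcal I(\psi)<\infty$ and $v\mapsto v\circ T$ is not onto $L^\infty$. Then some nonzero $u\in\bigcap_kL^k(L^\infty)$ has correlations of this order.*

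Compared with Avila's first theorem, Theorem C needs no interval structure, ergodicity or integrability of the solutions. It also replaces exponential decay by the optimal condition.

### Sources of the methods

Avila's proof observes that a generating function of correlations vanishes to infinite order at $1$. We combine this idea with Gordin's martingale decomposition [6] and Carleman's moment criterion [7]. The exponent $3/2$ is classical in uniqueness problems for power series; see Carleson [8]. Our examples use Ingham's infinite products [9].

Lemma 3 is a strong transitivity statement of a kind known for piecewise monotone maps [10]. The counting in Lemma 4 follows the idea of Misiurewicz's horseshoe theorem (see [11]). We prove both lemmas because our maps may be discontinuous and nowhere monotone at the same time.

## 2. Proof of uniqueness in Theorem C

If $a$ is a Carleman sequence and $|b_n|\le C|a_{\lceil n/q\rceil}|$, then $b$ is a Carleman sequence, because $M_k(b)\le Cq^kM_k(a)$.

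**Lemma 1.**

(a) *If $a$ is a Carleman sequence and $\sum_{n\ge0}a_nQ(n)=0$ for every polynomial $Q$, then $a=0$.*

(b) *If $\psi$ is a weight with $\mathcal I(\psi)=\infty$, then every sequence of order $O(e^{-\psi(n)})$ is a Carleman sequence.*

*Proof.* (a) Carleman's criterion says that a finite positive measure on $[0,\infty)$ is determined, among such measures, by its moments $m_k$ if $\sum m_k^{-1/(2k)}=\infty$.

We may assume all $M_k>0$. The measures $\sum a_n^+\delta_n$ and $\sum a_n^-\delta_n$ have the same moments, and $m_k\le2M_{k+2}$ for $k\ge1$. Put $b_k=M_{k+2}^{-1/(2k+4)}$, so that $\sum b_k=\infty$. Whenever $b_k\ge k^{-2}$,
$$M_{k+2}^{-1/(2k)}=b_k^{1+2/k}\ge e^{-2}b_k .$$
The remaining $b_k$ have a finite sum, so the criterion applies. The two measures coincide, and $a=0$.

(b) Let $\varphi(t)=\psi(e^t)$, with right derivative $\varphi'$. By Tonelli's theorem, $\int_0^\infty\varphi'(t)e^{-t/2}dt=\infty$. Hence $t_k=\inf\{t\ge0:\varphi'(t)\ge k\}$ is finite. Convexity gives $\sup_{s\ge1} s^ke^{-\psi(s)}\le e^{kt_k}$. Finally,
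$$\sum_{k\ge1}e^{-t_k/2}=\frac12\int_0^\infty\lfloor\varphi'(t)\rfloor e^{-t/2}dt=\infty.\qquad\square$$

Let $T$ preserve $\mu$. Put $Uv=v\circ T$, and define the transfer operator $P$ by $\int Pg\cdot v=\int g\cdot Uv$. It is a contraction on $L^1$ and on $L^\infty$, and $PU=1$. The operator $D=1-UP$ satisfies $PD=0$ and $\int Dg\cdot v=\int g\cdot Dv$.

We use the following standard fact:
$$w\text{ measurable and }Lw\in L^1\quad\Longrightarrow\quad\int Lw\,d\mu=0.\tag{2}$$
To prove it, truncate $w$ at $\pm N$. The truncations satisfy $\int Lw_N=0$ and $|Lw_N|\le|Lw|$, so dominated convergence applies.

**Lemma 2.** *If $g\in L^1$, $Pg=0$ and $g=Lw$ with $w$ measurable, then $g=0$.*

*Proof.* Let $\Phi(t)=\sqrt{1+t^2}$. By strict convexity,
$$\Phi(w)-\Phi(w\circ T)+\Phi'(w\circ T)\,g\ge0,$$
with equality only where $g=0$. The difference of the first two terms is bounded in absolute value by $|g|$, so its integral is zero by (2). The last term has integral $\int\Phi'(w)Pg=0$. Hence equality holds a.e. $\square$

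Let $\mathcal R$ be the space of $g\in L^1$ with $\|P^ng\|_1=O(n^{-k})$ for every $k$. The function $u$ of Theorem C lies in $\mathcal R$, by the uniform boundedness principle. The operator $G=\sum_{n\ge1}P^n$ preserves $\mathcal R$. Since $P(g+Gg)=Gg$, we have
$$g=LGg+D(g+Gg)\qquad(g\in\mathcal R).$$

Suppose $g\in\mathcal R$ and $g=Lw$ with $w$ measurable. Then $D(g+Gg)=L(w-Gg)$, so Lemma 2 gives
$$D(g+Gg)=0.\tag{3}$$
Consequently $h=w-Gg$ is invariant.

Suppose in addition that $w=Lw'$ with $w'$ measurable. Let $E$ be one of the invariant sets $\{0<\pm h<N\}$. Then $1_Ew=L(1_Ew')$ is integrable, so $\int_Ew=0$ by (2). Also $\int_EGg=\int_EP^nGg\to0$. Thus $\int_Eh=0$ for all these sets, and $w=Gg$.

Apply this inductively to a chain $u=u_0,\dots,u_{k+1}$ with $u_j=Lu_{j+1}$. We obtain $u_j=G^ju$ for $j\le k$. Then (3) gives
$$0=D(1+G)G^ku=\sum_{n\ge0}\binom nk DP^nu\qquad(k\ge0).$$
For $v\in L^\infty$, the sequence
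$$a_n=\int v\cdot DP^nu=\int u\cdot(Dv)\circ T^n$$
is therefore a Carleman sequence annihilating all polynomials. By Lemma 1(a), it is zero.

Hence $P^nu=UP^{n+1}u$ for every $n$. Since $U$ is an isometry, $\|u\|_1=\|P^nu\|_1\to0$. This proves uniqueness. Lemma 1(b) gives the statement for $\mathcal I(\psi)=\infty$. The converse is proved in Section 5.

## 3. Transitive non-invertible maps have horseshoes

In this section and the next, $T$ is piecewise continuous and transitive.

A dense orbit has no repetitions. Discarding an initial segment, we obtain a dense orbit avoiding the cut points. The map $T$ is constant on no nondegenerate interval, since the orbit visits that interval twice. This gives two facts.

**(F1)** For nonempty open intervals $H,H'$, there are $n\ge1$ and $K\subset H$ such that $K,TK,\dots,T^nK$ are nondegenerate compact intervals without cut points, and $T^nK\subset H'$.

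For this, take a small neighbourhood of a suitable point of the dense orbit.

**(F2)** The points whose orbits avoid a given countable set form a residual set. If $T^r$ has a dense orbit, the points with dense $T^r$-orbit form a residual set.

Indeed, the points whose first $n$ positions avoid the cut points form an open dense set. On it, $T^n$ is continuous and nowhere locally constant. So the preimage of a point under $T^n$ is nowhere dense. For the second assertion, let $H$ be a nonempty open interval. The interior of $\bigcup_nT^{-rn}H$ contains a tail of a dense $T^r$-orbit, and Baire's theorem applies.

A *figure* is a finite union of nondegenerate compact intervals. If $V$ is a figure, so is
$$\widehat TV=\overline{T(V\setminus\{c_0,\dots,c_m\})}.$$
Transitivity gives $\widehat TI=I$.

**Lemma 3.** *Let $Y$ be a nondegenerate compact interval, and put $V_N=\bigcup_{n=0}^N\widehat T^nY$.*

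(a) *The set $W=\bigcup_N\operatorname{int}V_N$ is cofinite in $I$.*

(b) *If $A,B$ are disjoint compact intervals without cut points and $TA=TB=Y$, then $A\cup B\subset V_N$ for some $N$.*

*Proof.* (a) By (F1), the open set $W$ is dense. Let $O$ be a component of $W\setminus\{c_0,\dots,c_m\}$. Each compact subinterval of $O$ lies in some $V_N$, so its image lies in $V_{N+1}$. Therefore
$$\operatorname{int}T(O)\subset W.\tag{4}$$

Form a directed graph whose vertices are the components of $W$. For each $O$, draw an arrow from the component containing $O$ to the component containing $\operatorname{int}T(O)$. All out-degrees are finite, and all but finitely many equal one. The graph is strongly connected, since the interiors of the intervals $T^jK$ in (F1) trace a path.

Such a graph is finite. To see this, take a nonempty finite set $S$ of vertices containing all those of out-degree greater than one. Each arrow starting in $S$ continues along a unique finite path until it reaches $S$ again. These finitely many paths contain every vertex. So the dense open set $W$ has finitely many components, which proves (a).

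(b) A *germ* is a point $x$ together with a side. Its neighbourhoods are the intervals $[x,x+\delta]\subset I$, or the intervals $[x-\delta,x]\subset I$, according to the side. A figure *contains* a germ if it contains one of these neighbourhoods. A germ $g'$ *covers* $g$ if $\widehat TK$ contains $g$ for every neighbourhood $K$ of $g'$. We claim:
$$\text{if $\widehat TV$ contains $g$, then some germ contained in $V$ covers $g$.}\tag{5}$$
Take distinct points $y_n$ approaching the base point $y$ of $g$ from its side. Passing to a subsequence, write $y_n=T_i(x_n)$, where the $x_n$ lie in one nondegenerate component of one $V\cap I_i$ and converge strictly monotonically. Consider the germ along which they converge. The $T_i$-image of each small neighbourhood of it contains $y$ and some $y_n$, and hence the interval between them. This proves (5).

Call a germ *bad* if no $V_N$ contains it. By (a), there are finitely many bad germs. By (5) with $V=I$, each bad germ is covered by some germ. Every germ that covers a bad germ is bad.

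Moreover, a germ $g'$ covers at most one bad germ. All germs covered by $g'$ are based at the limit $y$ of $T$ along $g'$. Suppose $g'$ covers both germs at $y$. By (a), a small neighbourhood of $g'$ has its interior in some component $O$ as above. Then $y\in\operatorname{int}T(O)\subset W$, so neither germ at $y$ is bad.

Counting the covering pairs now shows that each bad germ is covered by exactly one germ, and that each bad germ covers a bad germ.

If $A$ contained a bad germ, that germ would cover a bad germ $g$ contained in $Y$. By (5), a germ contained in $B$ would also cover $g$, a contradiction. By symmetry, $B$ contains no bad germ either. Compactness gives (b). $\square$

A **branch of length $n$** is a map $\sigma$ from an interval into $I$ such that $T^n\sigma=\mathrm{id}$ and each $T^j\sigma$, $0\le j\le n$, is strictly monotone. Branches need not be continuous. A composition of branches, on its natural domain, is a branch.

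Two subsets of $I$ are *separated* if their convex hulls are disjoint. Strictly monotone maps preserve this property. A **horseshoe** is a pair of branches $\sigma_0,\sigma_1:J\to J$ of positive lengths with separated images, where $J$ is a nondegenerate interval.

Branches exist without any monotonicity of $T$. Let $K\subset I_i$ be a nondegenerate compact interval. Travel from a minimum point of $T_i|_K$ to a maximum point, and let $s_K(y)$ be the first point at which $T_i=y$. By the intermediate value theorem, $s_K$ is strictly monotone. It gives a branch of length one,
$$s_K:R_K:=\operatorname{int}T_i(K)\to\operatorname{int}K.$$
If $K$ contains no cut point, the same construction gives a branch on all of $TK$.

**Lemma 4.**

(a) *Let $Y$ be a nondegenerate compact interval. There are countably many branches with values in $Y$ whose domains cover all but countably many points of $I$.*

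(b) *If $T$ is not invertible, it has a horseshoe whose two branches have equal length.*

*Proof.* (a) Fix $N$. Divide $I$ into finitely many compact intervals, called *cells*, so that every $I_i$ and every $\widehat T^nY$, $n\le N$, is a union of cells. A *word* is a formal composition of the branches $s_K:R_K\to\operatorname{int}K$ belonging to cells. Let $E_1$ be the set of endpoints of the $R_K$, and let $Z=\bigcup_{j\ge0}T^jE_1$.

Suppose $V$ is a union of cells and $y\in\widehat TV\setminus Z$. Then $y\in R_K$ for some cell $K\subset V$, and $s_K(y)\in V\setminus Z$. Hence each point of $\widehat T^nY\setminus Z$, $1\le n\le N$, is sent into $Y\setminus Z$ by a word of length $n$ with values in $Y$. On $Y$ itself, use the identity. Letting $N$ vary and applying Lemma 3(a) proves (a).

(b) Either $T$ is not monotone on some open piece, or it is strictly monotone on each and the images of two open pieces overlap. In both cases the intermediate value theorem gives $A,B,Y$ as in Lemma 3(b). Take $N$ from that lemma, and choose the cells so that $A$ and $B$ are also unions of cells.

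*Exponentially many words.* A point $y\in Y\setminus Z$ can be pulled back into either $A$ or $B$, and then into $Y\setminus Z$ in at most $N$ further steps. Repeating this $k$ times gives $2^k$ distinct words that send $y$ into $Y$. Their lengths are at most $n=k(N+1)$, so at least $2^k/n$ of them have a common length. Distinct words of equal length have separated images, as one sees by considering the outermost position at which they differ.

*Linearly many endpoints.* For a cell $K$ and $e\in\operatorname{int}K$, let $\tau(e)$ be the point of $R_K$ at which $s_K-e$ changes sign, if there is one. There is at most one such point. The domain of $\sigma\circ s_K$ is the interval $s_K^{-1}(\operatorname{dom}\sigma)$. If it is nonempty, each of its endpoints either lies in $E_1$ or equals $\tau(e)$ for an endpoint $e$ of $\operatorname{dom}\sigma$. By induction, the endpoints of the domains of all words of length between $1$ and $n$ lie in
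$$E_n=\bigcup_{0\le j<n}\tau^j(E_1),\qquad \#E_n\le n\,\#E_1.$$

*Conclusion.* Choose $k$ so large that $2^k/n\ge\#E_n+4$. Let $Q$ be a component of $\operatorname{int}Y\setminus E_n$, and take $y\in Q\setminus Z$. The words of common length found for $y$ are defined on all of $Q$. Their images of $Q$ meet $Y$ and have disjoint convex hulls.

At most $\#E_n+2$ of these hulls meet $E_n\cup\partial Y$. Each of the others lies in one of the at most $\#E_n+1$ components of $\operatorname{int}Y\setminus E_n$. Increase $k$, if necessary, so that $2^k/n>2\#E_n+3$. Then two of the words map $Q$ into the same component $Q'$, with separated images.

The map $Q\mapsto Q'$ on this finite set of components has a cycle. Compose the words around the cycle, using both choices at the first step and one fixed choice at each later step. This gives the horseshoe. $\square$

## 4. Proof of Theorem A(1)

Write $S_ru=\sum_{j=0}^{r-1}u\circ T^j$.

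**Lemma 5.** *Let $\sigma_0,\sigma_1:J\to J$ be a horseshoe with lengths $r_0,r_1$.*

(a) *If countably many intervals cover all but countably many points of $I$, then one of them contains the image of a finite composition of $\sigma_0$ and $\sigma_1$.*

(b) *There is a nonatomic $T$-invariant probability $\mu$ that gives positive mass to the convex hull of every $T^j\sigma_i(J)$, $0\le j<r_i$, and such that $S_{r_0}u=0$ $\mu$-a.e. for every admissible infinite coboundary $u$.*

*Proof.* For a binary word $w$ of length $k$, let $J_w$ be the convex hull of $\sigma_{w_0}\cdots\sigma_{w_{k-1}}(J)$. For fixed $k$, these are $2^k$ disjoint nondegenerate intervals.

Give $\{0,1\}^{\mathbb N}$ the fair Bernoulli measure, and let $\vartheta$ be the shift. The intervals $J_{\xi_0\dots\xi_{k-1}}$ are nested and have expected length at most $2^{-k}$. So their closures almost surely shrink to a point $p(\xi)$.

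A point belongs to the closures of at most two intervals of each level. Hence the law of $p$ is nonatomic. In (a), the point $p(\xi)$ therefore lies almost surely in the interior of one of the given intervals, and that interval contains some $J_w$. This proves (a).

Nonatomicity also shows that, almost surely, $p(\xi)$ is interior to all the intervals $J_{\xi_0\dots\xi_{k-1}}$ and is a continuity point of $\sigma_0$ and $\sigma_1$. Thus
$$p(\xi)=\sigma_{\xi_0}(p(\vartheta\xi))\quad\text{a.s.}$$

Consider the tower $X=\{(\xi,j):0\le j<r_{\xi_0}\}$, with the normalized product of Bernoulli and counting measure. This measure is preserved by the tower map $F$, which increases $j$ by one, or sends $(\xi,j)$ to $(\vartheta\xi,0)$ at the top. Set
$$\pi(\xi,j)=T^j\sigma_{\xi_0}(p(\vartheta\xi)).$$
Then $\pi F=T\pi$ a.e. The image measure $\mu$ is therefore invariant and gives positive mass to the required hulls. It is nonatomic because the maps $T^j\sigma_i$ are injective.

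Let $u$ be an admissible infinite coboundary, and put $f=u\circ\pi$ and $r=r_0$. In the rest of this proof, $P$ and $S_rf$ refer to $F$. Since $\mu$ is nonatomic, $f$ is a measurable coboundary of every order for $F$. So is $S_rf$. By (2), $\int f=0$. By Theorem C, it suffices to show that $\|P^nS_rf\|_1$ is a Carleman sequence.

Let $f_k$ be the conditional expectation of $f$ given $j,\xi_0,\dots,\xi_k$. For fixed $j$ and $\xi_0$, the $2^k$ sets $T^j\sigma_{\xi_0}(J_{\xi_1\dots\xi_k})$ are separated. Hence
$$\|f-f_k\|_1\le\varepsilon_k(u),\qquad \int f_k=0,\qquad \|f_k\|_\infty\le\operatorname{osc}_Iu.$$

The successive states $(\xi_0,j)$ identify $(X,F)$ with the one-sided shift of a stationary irreducible Markov chain. This chain has $r_0+r_1$ states, and its period divides $r$. With $R=\max(r_0,r_1)$, the function $f_k$ depends only on the states at times $0,\dots,Rk$. By the Markov property, $P^{Rk}f_k$ depends only on the state at time $0$.

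On such functions, $P$ acts as the time-reversed transition matrix. By the Perron–Frobenius theorem, its eigenvalues of modulus one are simple and are $r$-th roots of unity. The eigenvalue $1$ does not contribute, because $f_k$ has mean zero. The others are annihilated by $1+P+\dots+P^{r-1}$. For $n\ge r$,
$$P^nS_rf_k=P^{n-r+1}(1+P+\dots+P^{r-1})f_k .$$
So there are constants $C$ and $\rho\in(0,1)$ such that, for all $n$ and $k$,
$$\|P^nS_rf\|_1\le r\,\varepsilon_k(u)+C\rho^{\,n-Rk}\operatorname{osc}_Iu.$$
For $n<Rk+r$, this holds simply by enlarging $C$.

Choose an integer $q$ with $\rho^{q-R}\le1/2$, and take $k=\lceil n/q\rceil$. Then $\rho^{n-Rk}\le\rho^{-q}2^{-k}$. Since $2^{-k}\operatorname{osc}_Iu\le\varepsilon_k(u)$, we obtain
$$\|P^nS_rf\|_1\le C'\varepsilon_{\lceil n/q\rceil}(u).$$
The left side is therefore a Carleman sequence. $\square$

Now suppose $T$ is not invertible. By Lemma 4(b), fix a horseshoe $\sigma_0,\sigma_1:J\to J$ whose branches both have length $r$. We modify it so that it passes through a given nonempty open interval $H$.

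By (F1) and the construction of the maps $s_K$, there are a nondegenerate compact interval $Y\subset H$ and a branch $\alpha:Y\to J$, of some length $a$. By Lemmas 4(a) and 5(a), there is a branch $\beta$ with values in $Y$ whose domain contains $\sigma(J)$, for some nonempty composition $\sigma$ of $\sigma_0$ and $\sigma_1$. Put
$$\gamma=\sigma_1\alpha\beta\sigma:J\to J .$$
Then $(\sigma_0,\gamma)$ is a horseshoe. The length of $\gamma$ exceeds $r+a$, and $T^{r+a}\gamma(J)\subset H$. Lemma 5(b) gives a nonatomic invariant probability $\mu_H$ with $\mu_H(H)>0$, such that $S_ru=0$ $\mu_H$-a.e. for every admissible infinite coboundary $u$.

Fix such a $u$. Let $\Gamma_u$ be the set of points whose orbits avoid the cut points and the discontinuities of $u$. This set is forward invariant, is residual by (F2), and has full measure for every $\mu_H$. So $S_ru$ has a zero in every $H$. Since $S_ru$ is continuous at each point of $\Gamma_u$, it follows that
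$$S_ru=0\quad\text{and}\quad u\circ T^r=u\qquad\text{on }\Gamma_u.\tag{6}$$

By (F2), choose $x\in\Gamma_u$ with a dense orbit. By (6), $u$ takes at most $r$ values on this orbit, and hence at most $r$ values on its set of continuity points. If $u$ is continuous, it is therefore constant, and (6) makes it zero.

If $T^r$ is transitive, choose $x\in\Gamma_u$ with a dense $T^r$-orbit. Then $u=u(x)$ at every continuity point. By (6), $ru(x)=0$, so $u$ is trivial.

Finally, take any $r$ admissible infinite coboundaries, and choose $x$ with a dense orbit in all their sets $\Gamma_u$. Their vectors $(u(T^jx))_{0\le j<r}$ lie in the sum-zero hyperplane of $\mathbb R^r$. Thus a nontrivial linear combination of the functions vanishes on the whole orbit of $x$, and so vanishes off a countable set. Modulo trivial functions, the span has dimension at most $r-1$. $\square$

## 5. Constructions and sharpness

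**Lemma 6.** *Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\mathcal I(\psi)<\infty$. There are real sequences $a^{(k)}$, $k\ge0$, with $a^{(0)}\ne0$, such that for all $k,l,n\ge0$,*
$$a^{(k)}_n=a^{(k+1)}_{n-1}-a^{(k+1)}_n,\qquad |a^{(k)}_n|\le C_{k,l}(n+1)^{-l}e^{-\psi(n)} .$$
*Here $a^{(k)}_{-1}=0$.*

*Proof.* Put $\Psi(s)=\psi(s)+s^{1/4}$ and $\eta(x)=\Psi(4x^2)$. Monotonicity and $\mathcal I(\Psi)<\infty$ give $\Psi(s)=o(\sqrt s)$. Also $\int_1^\infty\eta(x)x^{-2}dx<\infty$. So the integers $m_j=\lceil\eta(2^{j+1})\rceil$ satisfy
$$b:=e\sum_{j\ge0}m_j2^{-j}<\infty.$$
Define
$$f(x)=\cos((b+1)x)\prod_{j\ge0}\left(\frac{\sin(e2^{-j}x)}{e2^{-j}x}\right)^{m_j}.$$
The product is the characteristic function of a sum of independent uniform variables, and this sum is bounded in absolute value by $b$. Thus $f$ is real, even and continuous, $f(0)=1$, and the Fourier transform of $f$ vanishes near $0$.

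For $2^j\le x\le2^{j+1}$, the $j$-th factor gives $|f(x)|\le e^{-m_j}\le e^{-\eta(x)}$. So $f$ decays faster than every power, and $\int_0^\infty f(x)x^{2k}dx=0$ for all $k\ge0$. Set
$$a_n=\int_0^\infty f(x)\,e^{-x^2}\frac{x^{2n}}{n!}\,dx.$$

For $x^2\le n/4$, the kernel $e^{-x^2}x^{2n}/n!$ is at most $2^{-n}e^{x^2}\le e^{-n/3}$. For $x^2>n/4\ge1$, we have $|f(x)|\le e^{-\Psi(n)}$, and the kernel has integral at most $1$. Therefore $|a_n|\le Ce^{-\Psi(n)}$.

By Fubini's theorem,
$$\sum_n n(n-1)\cdots(n-k+1)\,a_n=\int_0^\infty f(x)x^{2k}dx=0,$$
so $a$ annihilates all polynomials. For $|z|<1$,
$$\sum_na_nz^n=\int_0^\infty f(x)e^{-(1-z)x^2}dx.$$
Uniqueness of the Laplace transform shows that $a\ne0$.

Put $a^{(0)}=a$ and $a_n^{(k+1)}=\sum_{j>n}a_j^{(k)}$. Taking tails preserves the required bounds. It also preserves annihilation of polynomials, because $\sum_{0\le n<j}Q(n)$ is a polynomial in $j$. In particular $\sum_ja_j^{(k)}=0$, so the recurrence holds at $n=0$ as well. $\square$

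For bounded $\phi$, define the uniformly convergent series
$$u_k=\sum_{j\ge0}a_j^{(k)}\,\phi\circ T^j.\tag{7}$$
Then $u_k=Lu_{k+1}$ everywhere.

**Nontriviality.** Let $T$ be piecewise continuous and transitive, and let $(x_l)$ be a dense orbit avoiding the cut points. Let $\phi$ range over the polynomials, or over the trigonometric polynomials on the circle. Then $u_0$ is continuous at each $x_l$, and
$$u_0(x_l)=\int\phi\,d\nu_l,\qquad \nu_l=\sum_ja_j^{(0)}\delta_{x_{j+l}}.$$
The $x_j$ are distinct, so the measures $\nu_l$ are linearly independent, as one sees from their first nonzero coefficients. By the Weierstrass theorem, the functionals $\phi\mapsto u_0(x_l)$ are linearly independent. They all vanish when $u_0$ is trivial. Thus the functions $u_0$ form an infinite-dimensional space modulo trivial functions.

**Proof of Theorem A(2).** If $T$ is invertible, at most $(m+1)j$ points meet a cut point in their first $j$ positions. On each complementary interval, $T^j$ is continuous and injective, hence monotone. So $v_1(\phi\circ T^j)\le C(j+1)$ for each polynomial $\phi$. Lemma 6 with $\psi=0$ now shows that all the functions (7) have bounded variation. $\square$

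In the remaining proofs, extend the weight $\psi$ by $\psi(s)=\psi(1)$ for $s<1$.

**Proof of Theorem B.** A $C^1$ expanding circle map, cut open at a point, is piecewise monotone, totally transitive and not invertible. So in every case, if $\mathcal I(\psi)=\infty$, then Lemma 1(b), inequality (1) and Theorem A(1) exclude nontrivial infinite coboundaries.

Suppose $\mathcal I(\psi)<\infty$, and let $\phi$ be as above. There is $\Lambda>1$, depending only on $T$, such that

- $v_1(\phi\circ T^j)\le C\Lambda^j$ in the piecewise monotone case;
- $\operatorname{Lip}(\phi\circ T^j)\le C\Lambda^j$ in the Lipschitz and circle cases.

Choose $q\ge1$ with $\Lambda^{1/q}\le\sqrt2$, and apply Lemma 6 to $s\mapsto\psi(qs)$. Split (7) at $j=n/q$. The part with $j\le n/q$ has variation, respectively Lipschitz constant, at most $C_k2^{n/2}$. The rest has supremum norm at most $C_ke^{-\psi(n)}$. Hence $\varepsilon_n(u_k)$, respectively $\omega_{u_k}(2^{-n})$, is at most
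$$C_k2^{-n/2}+2C_ke^{-\psi(n)}=O(e^{-\psi(n)}),$$
since $\psi(n)=o(\sqrt n)$. So all the $u_k$ lie in the required class, and we may choose $\phi$ so that $u_0$ is nontrivial. $\square$

**Proof of the converse in Theorem C.** Take $v\in L^\infty\setminus U(L^\infty)$, and put $\phi=Dv$. Then $\phi$ is bounded and nonzero, and $P\phi=0$. The functions $U^j\phi$ are pairwise orthogonal in $L^2$, so the function $u_0$ in (7) is nonzero. It lies in $L^k(L^\infty)$ for every $k$. Finally,
$$\|P^nu_0\|_\infty=\Big\|\sum_{j\ge n}a_j^{(0)}U^{j-n}\phi\Big\|_\infty=O(e^{-\psi(n)}),$$
which gives the stated decay of correlations. $\square$
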